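# Decay of Lieb-Liniger gases from a leaky trap at finite interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ bosons with a contact repulsion of strength $g$ that tunnel out of a trap on the half-line. The trap may be any nonnegative barrier of compact support, including the $\delta$-split Winter model. For every $N$ and every $g>0$ we prove that the survival and nonescape probabilities of the trapped ground state fall off as $t^{-N(2N+1)}$, and we identify the prefactors. We then decompose the decaying state, up to an exponentially small remainder, into terms attached to the resonances of the interacting $n$-particle subsystems. A resonance of width $\Gamma$ contributes $e^{-\Gamma t}t^{-(N-n)(2N-2n+1)}$. This decomposition requires a spectral regularity condition, which we verify for strong but finite repulsion whenever the one-particle poles are nondegenerate. The approximate decay formula known for hard-core bosons thus becomes an exact asymptotic statement about interacting gases.

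## I. Introduction

A particle leaking through a barrier decays exponentially only for a limited time, after which a power law takes over. Winter's model, a hard wall facing a $\delta$ barrier, is the standard example [1]. For several particles, the analytical results rest largely on the Bose-Fermi mapping [2], which reduces the Tonks-Girardeau (TG) gas, $g=\infty$, to free fermions.

For that gas, del Campo found the long-time law $t^{-\gamma(N)}$ with $\gamma(N)=N(2N+1)$, in contrast to $t^{-3N}$ for free bosons [3]. The exponential stage was treated in Ref. [4], and mixed exponential and power terms for two free particles in Ref. [5]. Kościk [6] connected these regimes for a split trap by the approximation

$$S(t)\approx\mathcal N_n\,e^{-(\Gamma_1+\dots+\Gamma_n)t}\,t^{-\gamma(N-n)},\qquad n\le N,\tag{1}$$

where $\Gamma_r$ are one-particle widths. References [3,6] both leave the case of finite $g$ open.

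At finite $g$ the barrier destroys integrability, and tunneling has been studied mainly numerically [7]. Exact results concern barrier-free expansion of the Lieb-Liniger gas [8] and of the Calogero-Sutherland gas [9]. In the latter, the decay exponent varies continuously with the coupling. Rigorous many-body threshold expansions are available at real two-cluster thresholds [10]. The thresholds needed here involve up to $N$ separated particles and are in general complex. We know of no earlier derivation of the powers in Eq. (1) for a trap with finite contact interactions.

We show that these powers do not depend on $g$. The interaction enters through the prefactors and through the widths, which become those of interacting resonances.

Section II introduces the model and its complex deformation. Section III states the results and Sec. IV discusses their scope. The estimates are proved in the Appendix.

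## II. Model

With $\hbar$ and the mass set to one, the Hamiltonian is

$$H_N=\sum_j\Big[-\tfrac12\partial_j^2+V(x_j)\Big]+g\sum_{i<j}\delta(x_i-x_j),\qquad 0<g\le\infty,$$

with a hard wall at $x=0$. Here $V\ge0$ is a finite measure supported in $(0,a]$. The split trap of Ref. [6] is $a=2$, $V=\alpha\delta(x-1)+\eta\delta(x-2)$.

We work in the sector $X_N=\{0<x_1<\dots<x_N\}$, where $H_N$ has the form

$$q(u)=\tfrac12\|\nabla u\|^2+\sum_j\int V(x_j)|u|^2+\frac g2\sum_{j<N}\int_{x_j=x_{j+1}}|u|^2 .$$

For $g=\infty$, $u$ vanishes on all faces. We write $\|u\|_+^2=q(u)+\|u\|^2$ and denote the dual norm by $\|\cdot\|_-$. The initial state $\Psi$ is normalized and supported in the trap $\Omega=\{x_N<a\}$. The survival and nonescape probabilities are

$$S(t)=|\langle\Psi,\Psi(t)\rangle|^2,\qquad \mathcal P(t)=\|\Psi(t)\|^2_{L^2(\Omega)} .$$

Resonances are defined by exterior complex scaling [11]. Fix $0<\theta<\pi/4$ and put $\sigma=e^{-2i\theta}$. Let $\vartheta(x)$ be smooth and nondecreasing, zero for $x\le a+1$ and equal to $\theta$ for $x\ge b$. We take $b$ so large that $x\vartheta'\le\frac14\cos2\theta$. Set

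$$w_j=e^{i\vartheta(x_j)},\qquad W=\prod_jw_j,\qquad (u,u')=\int uu'\,W .$$

The deformed Hamiltonian $L_N$ is symmetric for this bilinear pairing and is given by

$$(L_Nu,u')=\sum_j\int W\Big[\frac{\partial_ju\,\partial_ju'}{2w_j^2}+V(x_j)uu'\Big]+\frac g2\sum_{j<N}\int_{x_j=x_{j+1}}\frac{W}{w_j}\,uu' .$$

Take $u'=\bar u/W$ and apply Hardy's inequality to the term containing $\vartheta'$. This gives

$$\operatorname{Re}\,e^{i\phi}\langle u,L_Nu\rangle\ge c\,q(u),\qquad 0\le\phi\le2\theta.\tag{2}$$

A *threshold* is an eigenvalue $E$ of some $L_n$, $0\le n\le N$, with eigenfunction $\Phi$. We set $L_0=0$, so that $E=0$, $\Phi=1$ is the threshold of the empty trap. Write $x=(x',x'')$, where $x'$ comprises the first $n$ coordinates. States with a resonance inside and the other particles outside have the form

$$Jv=\omega(x_{n+1}-x_n)\,\Phi(x')\,v(x''),\qquad x_0=0 .$$

Here $\omega$ is a smooth step from $0$ to $1$ on $[b,b+1]$, and $v$ vanishes on the faces of its sector.

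We call $E$ *regular* if three conditions hold.

* **(R1)** $E$ is an isolated, algebraically simple eigenvalue of $L_n$. Then $\Phi$ decays exponentially by the Combes-Thomas argument [12], and we normalize $(\Phi,\Phi)=1$.
* **(R2)** $E-\sigma\lambda\notin\operatorname{spec}L_k$ for all $\lambda>0$ and $k\le N$, and $E\notin\operatorname{spec}L_k$ for $k<n$.
* **(R3)** For $n<k\le N$, the equation $(L_k-E)u=0$ has no nonzero solution $u=Jv+y$ with $\|\nabla v\|+\|y\|_+<\infty$.

Condition (R3) says that additional particles form no bound or half-bound state exactly at $E$.

To $E$ we attach the closed wedge $|\arg(z-E)+2\theta|\le\delta$, with $\delta$ small. The gas is *resolved to depth $\kappa>0$* if there is a finite set $\mathcal T$ of regular thresholds, with $\operatorname{Im}E>-\kappa$, such that in the half-plane $\operatorname{Im}z\ge-\kappa$:

* their wedges are disjoint;
* $\operatorname{spec}L_N$ lies in the interiors and apexes of these wedges.

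Finally, define

$$P_m(x)=\prod_ix_i\prod_{i<j}(x_j^2-x_i^2),\qquad d_m=m^2+\frac m2=\frac{\gamma(m)}2,\qquad C_m=\frac{(2/\pi)^{m/2}}{\prod_{j=0}^{m-1}(2j+1)!}.$$

## III. Results

### A. Long-time regime

The first result requires no spectral assumption.

**Theorem 1.** *Let $N\ge1$ and $0<g\le\infty$. There is a unique solution of $H_Nh=0$ with $\|h-P_N\|_{L^2(|x|<r)}=o(r^{d_N})$ as $r\to\infty$, and it is positive in $X_N$. As $t\to\infty$,*

$$\Psi(t)=C_N(it)^{-d_N}\big[\langle h,\Psi\rangle h+o(1)\big]\quad\text{in }L^2(\Omega).$$

*Consequently,*

$$t^{\gamma(N)}S(t)\to C_N^2|\langle h,\Psi\rangle|^4,\qquad t^{\gamma(N)}\mathcal P(t)\to C_N^2|\langle h,\Psi\rangle|^2\,\|h\|^2_{L^2(\Omega)} .\tag{3}$$

The ground state of the closed trap is positive, so both limits are nonzero for it. An arbitrarily weak repulsion therefore replaces the free-boson exponent $3N$ by the TG exponent.

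Two known cases check the constant.

* For one particle in the split trap, $h$ is piecewise linear with initial slope $[4(\alpha+1)\eta+2\alpha+1]^{-1}$. For the state $\sin\pi kx$, Eq. (3) gives $32(\alpha+1)^4/\{\pi^5k^4[4(\alpha+1)\eta+2\alpha+1]^4\}$, as in Ref. [6].
* For $N=2$, $g=\infty$, $V=0$ and $a=1$, we have $h=P_2$. The ground state gives $729/(16\pi^{18})$, as in Ref. [3].

### B. Resonance terms

**Theorem 2.** *Let $E$ be a regular threshold of $L_n$ and put $m=N-n$. If $m\ge1$, there is a unique solution of $(L_N-E)h_E=0$ with*

$$\|h_E-\Phi(x')P_m(e^{i\theta}x'')\|_{L^2(|x''|<r)}=o(r^{d_m}).$$

*If $m=0$, put $h_E=\Phi$. Suppose the gas is resolved to depth $\kappa$. Then, in $L^2(\Omega)$ and for $t\ge1$,*

$$\Psi(t)=\sum_{E\in\mathcal T}\Psi_E(t)+O(e^{-\kappa t}),\qquad \Psi_E(t)=\frac1{2\pi i}\int_{\mathcal C_E}e^{-izt}(L_N-z)^{-1}\Psi\,dz,\tag{4}$$

*where $\mathcal C_E$ runs clockwise around the part of the wedge of $E$ above $\operatorname{Im}z=-\kappa$. Moreover,*

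$$\Psi_E(t)=C_m\,e^{-iEt}(it)^{-d_m}\big[(h_E,\Psi)h_E+o(1)\big].\tag{5}$$

*Proof.* Write $\Psi(t)$ as the integral of $e^{-izt}(H_N-z)^{-1}\Psi/2\pi i$ along $\operatorname{Im}z=\kappa$. On $\Omega$ we may replace $H_N$ by $L_N$ (Appendix A).

Lower the line to $\operatorname{Im}z=-\kappa$. This is allowed by Eq. (2) on the left and by Lemma 2 on the right. The detours around the wedges give the terms $\Psi_E$. The bounded horizontal segments give $O(e^{-\kappa t})$, and so do the two unbounded ones after two integrations by parts. The assertions on $h_E$ and Eq. (5) are Lemma 4. ∎

For a real initial state, each term of the survival amplitude therefore satisfies

$$|\langle\Psi,\Psi_E(t)\rangle|^2=C_{N-n}^2\big[|(h_E,\Psi)|^4+o(1)\big]\,e^{-\Gamma_Et}\,t^{-\gamma(N-n)},\qquad\Gamma_E=-2\operatorname{Im}E.\tag{6}$$

This is the finite-interaction form of Eq. (1).

### C. Strong repulsion

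Let $\varepsilon_r=p_r^2/2$ be the one-particle resonances with $-\theta<\arg p_r<0$ and $\operatorname{Im}\varepsilon_r\ge-\kappa$. There are finitely many, by Lemma 2 and because the $p_r$ are zeros of the entire Jost function. Put $E_I=\sum_{r\in I}\varepsilon_r$ for $|I|\le N$.

**Theorem 3.** *Suppose that these poles are simple. Suppose also that the sums $E_I$ with $\operatorname{Im}E_I\ge-\kappa$ are distinct and that none has $\operatorname{Im}E_I=-\kappa$. Choose $\theta$ so that no two of them differ by a real multiple of $\sigma$. Then there is $g_0<\infty$ such that the gas is resolved to depth $\kappa$ for all $g>g_0$. Its thresholds $E_I(g)$ tend to $E_I$ as $g\to\infty$, and no $h_{E_I(g)}$ vanishes identically on $\Omega$.*

The hypothesis concerns only one-particle poles. For Winter's model it holds for all $\eta$ and $\kappa$ outside countable sets, and it persists under a weak split barrier (Appendix F).

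At $g=\infty$ and $I=\{1,\dots,n\}$, Eq. (6) is Eq. (1) with an explicit $\mathcal N_n$. In that case $h_E$ is the Slater determinant of the $n$ resonant orbitals and of functions $u_0,\dots,u_{m-1}$. These obey $u_j(0)=0$, $u_j\sim x^{2j+1}$ and $H_1u_j\propto u_{j-1}$, with $u_{-1}=0$.

## IV. Conclusion

The tail $t^{-N(2N+1)}$ holds for every repulsive contact interaction and every compactly supported nonnegative barrier. At each regular resonance, the $N-n$ particles that have left supply the power $t^{-\gamma(N-n)}$. Slow particles are totally reflected by each other and by the trap, whatever the value of $g$.

The results have three limitations:

* Regularity of the nonzero thresholds is proved only for $g>g_0$. For smaller $g$ it is a hypothesis of Theorem 2.
* The estimates are not uniform as $g\to0$ or $N\to\infty$.
* We do not determine which term of Eq. (4) is largest at a given intermediate time.

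## V. Appendix

Constants are uniform for $g$ near any given point of $(0,\infty]$. Equations are understood in the form sense.

### A. Spectrum of the deformed Hamiltonian

*Bethe transform.* Let $T_l(c)$ be the $l$-particle Hamiltonian with $V=0$ and coupling $c$, and write $T_l=T_l(g)$. Gaudin's eigenfunctions [13] are

$$\psi_p(x)=\sum_k\operatorname{sgn}(k)\,e^{ik\cdot x}\prod_{i<j}\prod_\pm\frac{c+i(k_j\pm k_i)}{[c^2+(k_j\pm k_i)^2]^{1/2}},$$

where $k$ runs over the signed permutations of $p\in X_l$. Put $\mathcal B_c\phi=(2\pi)^{-l/2}\int\psi_p\,\phi(p)\,dp$.

For $c>0$, the theorem of Tracy and Widom [14] states that $e^{-itT_l(c)}=\mathcal B_ce^{-it|p|^2/2}\mathcal B_c^*$. The map $\mathcal B_c$ is also isometric, because only the term $k=p$ of a wave packet stays in $X_l$ as $t\to\infty$.

The coefficients of $\psi_p$ are analytic and uniformly bounded for $|\arg c|\le\pi/4$. By analytic continuation, for $c=ge^{\pm i\theta}$,

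$$\mathcal B_c^{-1}=\mathcal B_{\bar c}^*,\qquad T_l(c)=\mathcal B_c\tfrac12|p|^2\mathcal B_c^{-1},\qquad\|T_l^{1/2}\mathcal B_c\phi\|\asymp\||p|\phi\|.\tag{A1}$$

To see the last relation, scale to $g=1$ and differentiate the plane waves to bound the gradient. On the part $|p|\ge1$, the trace theorem bounds the boundary term. On the part $|p|\le1$, first use the boundary condition to replace the trace by that of the normal derivative. The lower bound follows by testing the form of $T_l(c)$ against $\mathcal B_{\bar c}\phi$.

*Localization.* For large $K$ choose a partition $\sum_{k=0}^N\chi_k^2=1$ with $|\nabla\chi_k|\le C/K$. We take $\chi_N$ of compact support and, for $k<N$, $x_{k+1}-x_k\ge K$ on $\operatorname{supp}\chi_k$. There $L_N$ coincides with

$$L^{(k)}=L_k\otimes1+1\otimes\sigma T_{N-k}(ge^{i\theta})\quad\text{on }X_k\times X_{N-k}.$$

Also $\|[L_N,\chi_k]u\|_-\le CK^{-1}\|u\|_+$. By Eq. (A1), $L^{(k)}$ is similar to the direct integral of $L_k+\sigma|p|^2/2$. Summing the resolvent estimates for the functions $\chi_ku$ shows that $L_N-z$ is Fredholm unless

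$$z\in\bigcup_{k<N}\big(\operatorname{spec}L_k+\sigma[0,\infty)\big).\tag{A2}$$

*Matrix elements.* We use the argument of Ref. [11]. Replace $e^{i\vartheta}$ by $e^{s\vartheta}$. The resulting family is analytic in $s$, and for real $s$ it arises from $H_N$ by a change of variables. Hence, with $\xi(x)=\int_0^xe^{i\vartheta}$ and $z\ll0$,

$$\big(f\circ\xi,(L_N-z)^{-1}f'\circ\xi\big)=\int f\,(H_N-z)^{-1}f'.\tag{A3}$$

This holds for functions supported in $\Omega$, and for symmetrized products of Gaussians. The latter span a dense set on the contour, since $\theta<\pi/4$ makes $(\lambda/\pi)^{1/2}e^{-\lambda(\xi(x)-\xi(y))^2}$ an approximate identity. Isolated eigenvalues of $L_N$ are therefore poles of the continued matrix elements.

*Removal of the barrier.* Choose a bounded function $\mathsf b$, supported in $[0,a+1]$, with $\mathsf b'-2V$ bounded. Put $\varrho=\exp\sum_j\int_0^{x_j}\mathsf b$. Conjugation by $\varrho$ replaces $V$ by bounded terms of order at most one, supported where some $x_j\le a+1$. The boundary conditions are unchanged.

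*Continuity in $g$.* The resolvent of $L_N$ is norm continuous on $(0,\infty]$. Only $g=\infty$ needs comment. Let $u_g=(L_N(g)+1)^{-1}f$ and $u'=(L_N(\infty)+1)^{-1}f'$. Odd reflection and elliptic regularity give $u'/\varrho\in H^2$. By Green's formula, the difference of the two matrix elements is an integral of $u_g\partial_\nu u'$ over the collision faces. By Eq. (2) it is $O(g^{-1/2})\|f\|\|f'\|$.

### B. Absence of eigenvalues

**Lemma 1.** *$H_N$ has no eigenvalues, and $\operatorname{spec}L_N$ meets the closed upper half-plane at most in $0$.*

The second assertion follows from the first by induction, using Eqs. (A2) and (A3). For the first we adapt the method of Froese and Herbst [15], by induction on $N$.

*Virial identity.* Let $\chi$ be smooth with bounded derivatives and $\chi(0)=0$, and suppose it vanishes near $\operatorname{supp}V$. Put $Y=(\chi(x_j))_j$ and $A=Y\cdot\nabla+\frac12\operatorname{div}Y$. The flow of $Y$ preserves all faces. Differentiating $q$ along it shows that, if $(H_N-E)v=f$ and $(1+|Y|)f\in L^2$, then

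$$2\operatorname{Re}\langle Av,f\rangle=\mathcal V(v):=\sum_j\int\Big[\chi_j'|\partial_jv|^2-\tfrac14\chi_j'''|v|^2\Big]+\frac g2\sum_{j<N}\int_{x_j=x_{j+1}}\chi_j'|v|^2 .\tag{B1}$$

Here $\chi_j=\chi(x_j)$.

*Step 1: approximate eigenfunctions leave the trap.* Suppose that $\|v_i\|=1$, $v_i\rightharpoonup0$ and $\|(H_N-\lambda_i)v_i\|_-\to0$ with $\lambda_i$ bounded. We claim that $v_i\to0$ in $L^2(x_1<\ell)$ for every $\ell$.

For $1\le k<N$ particles the weak convergence is automatic, because $H_k$ has no eigenvalues. The claim for $k$ then says that

$$\|1_{x_1<\ell}\,1_{|H_k-\lambda|<\epsilon}\|\to0\qquad(\epsilon\to0),$$

uniformly for $\lambda$ bounded above. The same holds for $H_k+T_{N-k}$, by decomposing in the spectrum of $T_{N-k}$. Apply this to $\chi_kv_i$, letting $K\to\infty$ so slowly that $\chi_Nv_i\to0$. Since $\chi_0=0$ for $x_1<\ell$, the claim follows.

*Step 2: an eigenfunction decays faster than any exponential.* Let $H_N\Phi=E\Phi$ with $\Phi\neq0$. Then $E>0$. Take $\chi$ nondecreasing, zero on $[0,a+1]$ and equal to $x$ for $x\ge\ell$. Put $r^2=1+2\sum_j\int_0^{x_j}\chi$.

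Suppose that $\beta_*=\sup\{\beta:e^{\beta r}\Phi\in L^2\}$ is finite. Choose $\beta_i\to\beta_*$ and $\mu_i\to0$ with $\beta_i+\mu_i>\beta_*$. We take $0<\beta_i<\beta_*$ if $\beta_*>0$, and $\beta_i=0$ otherwise. Put

$$F=\beta_ir+\frac{\mu_ir}{1+r/\Lambda_i},\qquad v_i=\frac{e^F\Phi}{\|e^F\Phi\|}.$$

For $\Lambda_i$ large enough, $v_i\to0$ locally. With $G=F'(r)/r$ we have $\nabla F=GY$ and

$$(H_N-E)v_i=\tfrac12|\nabla F|^2v_i-GAv_i-\tfrac12(Y\cdot\nabla G)v_i .\tag{B2}$$

In particular $q(v_i)$ is bounded. Equation (B1) gives

$$\mathcal V(v_i)+2\|G^{1/2}Av_i\|^2=\tfrac12\big\langle v_i,\big[(Y\cdot\nabla)^2G-Y\cdot\nabla|\nabla F|^2\big]v_i\big\rangle\to0,\tag{B3}$$

because the bracket is $O(\mu_i+1/r)$.

Thus $G^{1/2}Av_i$ is bounded, and it tends weakly to zero. Since $G\le C/r$, it follows that $\|GAv_i\|_-\to0$. Equation (B2) now yields $\|(H_N-E-\beta_*^2/2)v_i\|_-\to0$.

By Step 1 and a cutoff, both the mass and the energy of $v_i$ in $\{x_1<\ell\}$ tend to zero. Elsewhere all $\chi_j'=1$. Hence $\liminf\mathcal V(v_i)\ge E>0$, contradicting Eq. (B3).

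*Step 3: a Carleman estimate.* The function $u=\Phi/\varrho$ satisfies

$$|(T_N-E)u|\le C\sum_j1_{x_j<a+1}\big(|u|+|\partial_ju|\big).$$

Now take $\chi=\tanh x$, $F=\tau\sum_j\ln\cosh x_j$ and $v=e^Fu$. Put

$$\mathcal I=\sum_j\int\chi_j'\big(|\partial_jv|^2+\tau^2\chi_j^2|v|^2\big).$$

Integrating $(\chi\chi')'=\chi'(1-3\chi^2)$ by parts gives $\sum_j\int\chi_j'|v|^2\le C\mathcal I/\tau$. We have

$$e^F(T_N-E)u=\big(T_N-E-\tfrac12|\nabla F|^2\big)v+\tau Av .$$

The squared norm of this vector is at least its cross term. By Eq. (B1) with $V=0$, and since $|\chi'''|\le C\chi'$, the cross term is at least $(\tau-C)\mathcal I$. The bound on $(T_N-E)u$ makes the same squared norm at most $C\mathcal I$. For large $\tau$ this forces $\mathcal I=0$, so $\Phi=0$. ∎

### C. High energies

**Lemma 2.** *For each $\kappa$ there is $\Lambda$, independent of $g$, such that $L_N$ has no spectrum in $\operatorname{Re}z\ge\Lambda$, $|\operatorname{Im}z|\le\kappa$. In this region the $j$th derivative of $1_\Omega(L_N-z)^{-1}1_\Omega$ is $O(|z|^{-(j+1)/2})$.*

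*Proof.* Let $\lambda$ be large and $\epsilon=\lambda^{-1/2}$. As in semiclassical resonance theory [16], we use an energy-dependent angle: let $L^\epsilon$ be built with $\epsilon\vartheta$ in place of $\vartheta$.

It suffices to prove $\|(L^\epsilon-\lambda)^{-1}\|\le C\epsilon$. The Neumann series then continues the matrix elements (A3) to discs of radius $c/\epsilon$, with the stated bounds. Induction on $N$ and Eq. (A2) exclude essential spectrum of $L_N$ for large $\Lambda$, and an eigenvalue would be a pole.

Let $\|u\|=1$, $(L^\epsilon-\lambda)u=f$ and $\mu=\epsilon\|f\|\le1$. We must bound $\mu$ from below. Put

$$D(u)=\sum_j\int\vartheta(x_j)|\partial_ju|^2+g\sum_{j<N}\int_{x_j=x_{j+1}}\vartheta(x_j)|u|^2 .$$

Since $\vartheta'^2\le C\vartheta$, the imaginary part of $\langle u,f\rangle$ gives $\epsilon^2D(u)\le C(\mu+\epsilon^2)$.

Write $T=T_N$ and $\|f\|_*=\|(1+\epsilon^2T)^{-1/2}f\|$, and put $\rho=\epsilon\|(T-\lambda)u\|_*$. Comparison of the forms gives $\|(L^\epsilon-H_N)u\|_*\le CD(u)^{1/2}$.

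Next we bound the barrier term. For $\mathsf m(e)=1+\epsilon^2(e-\lambda)^2/(1+\epsilon^2e)$,

$$\sup_{e\ge0}\int\frac{dp}{\mathsf m(e+p^2/2)}\le C\epsilon^{-1/2}.$$

Expand $u$ in Bethe functions and apply the Cauchy-Schwarz inequality in one momentum. This gives $\|u\|_{L^2(x_j=s)}\le C\epsilon^{-1/4}(1+\rho)$ for all $j$ and $s$. The ordinary trace inequality for the test function then gives $\|\sum_jV(x_j)u\|_*\le C\epsilon^{-3/4}(1+\rho)$. Altogether,

$$\rho\le C(\mu^{1/2}+\epsilon^{1/4}).$$

Let $u_0=1_{T\le2\lambda}\,u$. The spectral theorem gives

$$\|T^{1/2}(u-u_0)\|\le C\rho,\qquad\|u-u_0\|\le C\epsilon\rho,\qquad\|(T-\lambda)u_0\|\le C\rho/\epsilon .$$

Equation (B1) with $V=0$ and $\chi=\tanh x$ yields $\mathcal V(u_0)\le C\rho/\epsilon^2$. Because $\chi'+\vartheta\ge c>0$,

$$\lambda\|u_0\|^2-C\rho/\epsilon\le\langle u_0,Tu_0\rangle\le C\big[\mathcal V(u_0)+D(u_0)+1\big]\le C\lambda(\rho+\mu+\epsilon^2).$$

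This is impossible when $\mu$ and $\epsilon$ are both small. ∎

### D. Resolvent near a regular threshold

For $\lambda\ge0$ define

$$|v|_\lambda^2=\|\nabla v\|^2+\lambda\|v\|^2,\qquad\|u\|_\lambda^2=\inf_{u=Jv+y}\big(|v|_\lambda^2+\|y\|_+^2+\lambda\|y\|^2\big).$$

Let $\|\cdot\|_\lambda^*$ be the dual norm. For $n$ particles $v$ is a number, and for fewer it is absent. We have $\lambda^{1/2}\|u\|\le C\|u\|_\lambda$. For $\lambda$ bounded away from zero, $\|u\|_\lambda^2\asymp\|u\|_+^2+\lambda\|u\|^2$.

Functions on $X_m$ are extended to $\mathbb R^m$ so as to be odd under sign changes and transpositions of coordinates. Define

$$\pi u(x'')=\int\omega\,\Phi u\prod_{j\le n}w_j\,dx',\qquad\text{so that}\qquad(J\varphi,u)=e^{im\theta}\int\varphi\,\pi u .$$

Let $u=Jv+y$ and $\mathsf n=\|\nabla v\|+\|y\|_+$. Then

$$\|\pi u-v\|\le C\mathsf n,\qquad|((L_N-E)u,u')|\le C\|u\|_0\|u'\|_0,\tag{D1}$$

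and for odd $\varphi$,

$$\Big|((L_N-E)u,J\varphi)-\frac{\sigma e^{im\theta}}2\int\nabla v\cdot\nabla\varphi\Big|\le C\mathsf n\Big(\|\nabla^2\varphi\|+\|\nabla\varphi\|^{1/2}\|\nabla^2\varphi\|^{1/2}\Big).\tag{D2}$$

To verify these bounds, use $(L_n-E)\Phi=0$. The form $((L_N-E)u,J\varphi)$ then equals $\frac12\sigma e^{im\theta}\int\nabla\varphi\cdot\nabla\pi u$ plus a commutator with $\omega$. There are three error terms.

* The commutator is supported where $x_{n+1}-x_n\le b+1$. By the decay of $\Phi$ and Hardy's inequality it is at most $C\mathsf n\|e^{-cx_{n+1}}\nabla\varphi\|$.
* The function $\pi Jv$ equals $v$ times a factor that tends exponentially to $1$ as $x_{n+1}\to\infty$. This produces an error of the same size.
* The function $\pi y$ is bounded in $H^1$ by $C\|y\|_+$.

These facts give Eq. (D1). For Eq. (D2), integrate the term with $\pi y$ by parts, and bound the traces of $\nabla\varphi$ on hyperplanes by $C\|\nabla\varphi\|^{1/2}\|\nabla^2\varphi\|^{1/2}$.

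**Lemma 3.** *Let $E$ be regular at coupling $g_*\in(0,\infty]$, and let $\delta'>0$. For $g$ near $g_*$, $E$ continues to a regular threshold. For small $\zeta\ne0$ with $|\arg\zeta+2\theta|\ge\delta'$,*

$$\|u\|_{|\zeta|}\le C\|(L_N-E-\zeta)u\|^*_{|\zeta|}.\tag{D3}$$

*If $m\ge1$, this also holds at $\zeta=0$. By the symmetry of $L_N$, it follows that $\|(L_N-E-\zeta)^{-1}\|\le C/|\zeta|$.*

*Proof.* We use induction on $N\ge n$. For $N=n$, split off the Riesz projection onto $\Phi$. Now let $N>n$. For $k<N$, the induction hypothesis, (R2), continuity in $g$ and Eq. (2) give

$$\|u\|_\mu\le C\|(L_k-E+\sigma\mu)u\|_\mu^*\qquad\text{for all }\mu>0.\tag{D4}$$

*Step 1: an estimate up to a local term.* We claim that for $0<\lambda\le1$,

$$\|u\|_\lambda\le C\|(L_N-E+\sigma\lambda)u\|_\lambda^*+C_\lambda\|u\|_{L^2(|x|<K_\lambda)},\tag{D5}$$

with $C$ independent of $\lambda$.

On $X_k\times X_{N-k}$, use the norm whose square is $\int\|(\mathcal B_c^{-1}u)(p)\|^2_{\lambda+|p|^2/2}\,dp$, with $c=ge^{i\theta}$. Equation (D4), applied in each fiber, inverts $L^{(k)}-E+\sigma\lambda$ in this norm uniformly in $\lambda$.

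By Eq. (A1), this norm is equivalent to the infimum norm built from $J^{(k)}v+y$. Here $J^{(k)}$ is the map $J$ for the first $k$ particles, and $v$ depends on all outer variables. At first $v$ has contact terms on the collision faces of $X_{N-k}$. Its part within unit distance of these faces can be moved into $y$ by Poincaré's inequality. So we may take $v=0$ on them.

Put $\chi_k^0=\chi_k(0,x'')$, which vanishes for $k<n$. The exponential decay of $\Phi$ gives

$$\|\chi_kJv-J^{(k)}\chi_k^0v\|_+\le CK^{-1}\|v\|_{H^1},$$

and the same with $J$ and $J^{(k)}$ exchanged. Thus, for $K\ge K(\lambda)$, multiplication by $\chi_k$ maps each of the two spaces into the other with norm at most $C$.

Now write $u=\sum_k\chi_k(\chi_ku)$. Estimate $\chi_ku$ by the inverse just constructed for $k<N$, and by Eq. (2) for $k=N$. The commutators contribute $C_\lambda K^{-1}\|u\|_\lambda$, which is absorbed for large $K$. This proves Eq. (D5).

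*Step 2: removal of the local term.* Suppose Eq. (D3) fails. Then there are $g_i\to g_*$, $\zeta_i\to0$ and $u_i=Jv_i+y_i$ with $\|u_i\|_{|\zeta_i|}=1$, whose residuals tend to zero in the dual norm.

Pass to weak limits $v_\infty$ and $y_\infty$. The function $Jv_\infty+y_\infty$ solves the threshold equation at $g_*$, so it vanishes by (R3). Equation (D1) then gives $v_\infty\in L^2$. Moving $Jv_\infty$ into $y_i$, we may assume $v_i\rightharpoonup0$.

Let $v_i^0$ be the part of $v_i$ with Fourier support in $|p|\le\epsilon$. Test the equation with $J\overline{v_i^0}$ and use Eqs. (D1) and (D2). The condition on $\arg\zeta_i$ gives

$$\big|\tfrac\sigma2\|\nabla v_i^0\|^2-\zeta_i\|v_i^0\|^2\big|\ge c\,|v_i^0|^2_{|\zeta_i|}.$$

Hence $\limsup|v_i^0|_{|\zeta_i|}\le C\epsilon^{1/2}$.

The remainder $u_i'=u_i-Jv_i^0$ satisfies $\|u_i'\|\le C/\epsilon$ and tends to zero locally. Equation (D5) with $\lambda=\epsilon^4$ gives

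$$\limsup\|u_i'\|_\lambda\le C\big(\epsilon^{1/2}+\lambda^{1/2}/\epsilon\big).$$

Since $\|u_i'\|_{|\zeta_i|}\le\|u_i'\|_\lambda$, we obtain $1\le C\epsilon^{1/2}$, which is false for small $\epsilon$.

The case $\zeta=0$ gives (R3) for nearby $g$. Conditions (R1) and (R2) follow from Eq. (D3) and continuity in $g$. ∎

### E. Contribution of a threshold

Let $\tau=R^2e^{i\phi}$ with $\phi=0$ or $\pi/2$, and define

$$U_j=\frac1{2\pi i}\int_{\mathcal C_E-E}\zeta^je^{-\tau\zeta}(L_N-E-\zeta)^{-1}d\zeta .$$

The contour passes the apex at distance $R^{-2}$. Its truncation point affects only exponentially small terms. Lemma 3 gives

$$\|U_j\|\le C_jR^{-2j},\qquad(L_N-E)U_j=U_{j+1}+O(R^{-\infty}).\tag{E1}$$

**Lemma 4.** *The solution $h_E$ exists and is unique, and $\tau^{d_m}U_0\Psi\to C_m(h_E,\Psi)h_E$ in $L^2(\Omega)$ as $R\to\infty$.*

For $m=0$ this is the residue theorem. Let $m\ge1$ and $d=d_m$. We iterate over length scales, in the manner of Avellaneda and Lin [17]. With $Q_r=\{|x''|<r\}$, put

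$$\nu_r(u)=r^{-d}\|u\|_{L^2(Q_r)},\qquad\mathsf c_r(u)=\int_{|x''|<r}P_m\,\pi u\Big/\int_{|x''|<r}P_m^2 .$$

*Step 1: one scale.* Let $(L_N-E)u=f$ and $r\ge r_0$. Put $M=4\sqrt m$ and

$$\mathcal E_r=r^{-1/2}\nu_{Mr}(u)+r^2\nu_{Mr}(f).$$

Take $\chi=\prod_j\tilde\chi(x_j/r)$, with $\tilde\chi=1$ on $[0,2]$ and $\tilde\chi=0$ beyond $4$. Its gradient is tangent to the faces, so an integration by parts removes the derivative from $u$ in $[L_N,\chi]u$. Derivatives of the test function in $x'$ occur only where $\Phi$ is exponentially small. Equation (D3) at $\zeta=-\sigma r^{-2}$ therefore gives

$$\|\chi u\|_{r^{-2}}\le C\big(r^{-1}\|u\|_{L^2(Q_{Mr})}+r\|f\|_{L^2(Q_{Mr})}\big).\tag{E2}$$

Write $\chi u=Jv+y$ accordingly. For odd $\varphi\in H_0^2(|x''|<r)$, Eq. (D2) gives

$$\Big|\int v\,\Delta\varphi\Big|\le Cr^d\mathcal E_r\|\Delta\varphi\|.$$

Subtract from $v$ its orthogonal projection onto the functions $\Delta\varphi$. What remains is an odd harmonic function $v_0$ with $\|v-v_0\|_{L^2(|x''|<r)}\le Cr^d\mathcal E_r$. For $s\le r$ it follows that

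$$\|u\|_{L^2(Q_s)}=\|\Phi\|\,\|v_0\|_{L^2(|x''|<s)}+O(r^d\mathcal E_r).$$

Every odd polynomial is divisible by $P_m$, which is itself harmonic. Thus $v_0$ is a multiple of $P_m$ plus harmonic polynomials of higher degree, and these terms are orthogonal on spheres. For $r/2\le s\le r$ and $0<\epsilon<1$ we conclude that

$$\nu_s(u)\le\nu_r(u)+C\mathcal E_r,\qquad|\mathsf c_s(u)-\mathsf c_r(u)|\le C\mathcal E_r,\tag{E3}$$

$$\nu_{\epsilon r}\big(u-\mathsf c_r(u)JP_m\big)\le C\epsilon\,\nu_r(u)+C\epsilon^{-d}\mathcal E_r .\tag{E4}$$

*Step 2: iteration.* The product of the factors $1+Cs^{-1/2}$ over dyadic scales converges. Iterating Eq. (E3) therefore gives, for $r_0\le r\le R$,

$$\nu_r(u)\le CR^{-d}\|u\|_{L^2(Q_{MR})}+C\sum_{s=2^{-i}R\ge r}s^2\nu_{Ms}(f).\tag{E5}$$

In particular, a solution with $f=0$ and $\nu_R(u)\to0$ vanishes. This proves the uniqueness of $h_E$.

Now let $u_j$ be any family with $\|u_j\|\le C_jR^{-2j}$ and $(L_N-E)u_j=u_{j+1}+O(R^{-\infty})$. Trivially $\nu_r(u_j)\le CR^{-d-2j}(R/r)^d$. By Eq. (E5), a bound of this form for $u_{j+1}$ with exponent $k$ on $R/r$ gives one for $u_j$ with exponent $\max(k-1,0)$. Starting from a large index, we obtain

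$$\nu_r(u_j)\le C_jR^{-d-2j},\qquad r_0\le r\le R.\tag{E6}$$

Let $D_R\psi(x)=R^{-m/2}\psi(x/R)$. We say that a bounded family $u$ has *profile* $\psi$ if $D_R^{-1}\pi u\rightharpoonup\psi$. Suppose that $u_0$ has a smooth odd profile $\psi$, and put $\mathsf c(\psi)=\lim_{x\to0}\psi/P_m$.

By Eqs. (E2) and (E6), $R^du_0$ is locally precompact. Every limit solves $(L_N-E)u=0$ and has bounded $\nu_r$. Summing the second part of Eq. (E3) over scales gives

$$R^d\,|\mathsf c_r(u_0)-\mathsf c_{\epsilon R}(u_0)|\le C(r^{-1/2}+\epsilon^2).$$

Let $R\to\infty$ and then $\epsilon\to0$. Each limit $u$ has $\mathsf c_r(u)\to\mathsf c(\psi)$ as $r\to\infty$. Equation (E4) then gives $\nu_r(u-\mathsf c(\psi)JP_m)\to0$. By uniqueness,

$$R^du_0\to\mathsf c(\psi)\,e^{-im^2\theta}h_E\quad\text{locally}.\tag{E7}$$

Any family with $\mathsf c(\psi)\ne0$ also proves the existence of $h_E$. Step 3 supplies such families.

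*Step 3: the profile.* Let $f$ have profile $\psi$, and let $\Delta_D$ be the Dirichlet Laplacian on $X_m$. The function $u=R^{-2}(L_N-E-\zeta R^{-2})^{-1}f$ satisfies $\|u\|_{R^{-2}}\le C/R$. Test its equation with $JD_R\varphi$. By Eqs. (D1) and (D2), the errors are $O(R^{-1/2})$, so $u$ has profile $(-\frac\sigma2\Delta_D-\zeta)^{-1}\psi$.

By dominated convergence, $U_0f$ has profile $e^{s\Delta_D/2}\psi$, where $s=\sigma e^{i\phi}$ and $\operatorname{Re}s>0$. The kernel of this operator is the reflection determinant [18]

$$K_s(x,y)=(2\pi s)^{-m/2}e^{-(|x|^2+|y|^2)/2s}\det\big[2\sinh(x_iy_j/s)\big].$$

Expanding the hyperbolic sines gives

$$\lim_{x\to0}\frac{K_s(x,y)}{P_m(x)}=C_ms^{-d}P_m(y)e^{-|y|^2/2s}=:k_s(y).$$

*Step 4: duality.* Equations (E1) and (E6) imply $\|1_\Omega U_j\|\le CR^{-d-2j}$. By symmetry, $\|U_j\Psi\|\le CR^{-d-2j}$. Hence Step 2 applies to the family $u_j=R^dU_j\Psi$.

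To find its profile, apply Eq. (E7) to $U_0JD_R\psi$:

$$(JD_R\psi,u_0)=(R^dU_0JD_R\psi,\Psi)\to e^{-im^2\theta}(h_E,\Psi)\int k_s\psi .$$

The profile of $u_0$ is therefore $e^{-i(m^2+m)\theta}(h_E,\Psi)k_s$. A second application of Eq. (E7) gives

$$R^{2d}U_0\Psi\to e^{-2id\theta}s^{-d}C_m(h_E,\Psi)h_E=e^{-id\phi}C_m(h_E,\Psi)h_E .\qquad∎$$

The bounds above are locally uniform in $g$. Compactness and uniqueness thus also show that $h_E$ is continuous in $g$.

### F. Proofs of Theorems 1 and 3

*Theorem 1.* The threshold $0$ is always regular. Condition (R1) is trivial, and (R2) follows from Eq. (2) with $\phi=2\theta$. For (R3), test a solution of finite energy with $\bar u/W$. Hardy's inequality justifies this, and Eq. (2) gives $q(u)=0$.

Lemma 3 confines the spectrum near $0$ to the wedge. Lemmas 1 and 2 and the closedness of the spectrum then show that the gas is resolved to some depth $\kappa>0$ with $\mathcal T=\{0\}$. Theorem 2 gives the claimed asymptotics with $h_0$ in place of $h$.

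Appendixes D and E also apply with $\theta=0$ and $\phi=0$. They yield $h$ and its uniqueness. They also exhibit $h$ as a positive multiple of the limit of $R^de^{-R^2H_N}JD_R\psi$ for a nonzero $\psi\ge0$. The heat semigroup preserves positivity, so $h\ge0$. The strong maximum principle, applied to $h/\varrho$, gives $h>0$.

Finally, by Eq. (A3), the asymptotics of $1_\Omega e^{-\tau H_N}1_\Omega$ can be computed with either angle. Hence $h_0(x)h_0(y)=h(x)h(y)$ on $\Omega\times\Omega$. ∎

*Theorem 3.* At $g=\infty$, $L_k$ is the sum of $k$ copies of $L_1$ acting on antisymmetric functions. Split the one-particle space into the listed resonant orbitals and their spectral complement. The $k$-particle space then splits into sectors labeled by the occupied set $I$.

Spectra of sectorial tensor sums add, by Ichinose's lemma [12]. So in $\operatorname{Im}z\ge-\kappa$ the spectrum of sector $I$ lies on $E_I+\sigma[0,\infty)$. This gives (R1), (R2) and the covering by disjoint wedges.

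For (R3), let $u=Jv+y$ solve the equation at $E_I$, and extend it antisymmetrically. Contract $n$ of its variables with $\Phi$. The result $\tilde v$ solves $L_{k-n}\tilde v=0$.

The exchange terms integrate $v$ against exponentially decaying orbitals, so Hardy's inequality gives $\tilde v-v\in H^1$. Thus $\tilde v$ has finite energy, and it vanishes by the regularity of $0$. It follows that $u\in L^2$. Its components in sectors other than $I$ vanish because $E_I$ is not in their spectrum. Its component in sector $I$ vanishes because $\tilde v=0$.

Now let $g$ be large and finite. Lemma 3 makes each $E_I(g)$ regular and confines the nearby spectrum to its wedge. Equation (2) and Lemmas 1 and 2 exclude spectrum at large $|z|$ in the half-plane $\operatorname{Im}z\ge-\kappa$. The remaining region outside the wedges lies in a compact subset of the resolvent set at $g=\infty$, and so stays free of spectrum.

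At $g=\infty$, the determinant described in Sec. III C has the defining properties of $h_E$. Its orbitals are linearly independent on $(0,a)$, so it is not identically zero on $\Omega$. By continuity, the same holds for large $g$. ∎

*Nondegeneracy in Winter's model.* For $V=\eta\delta(x-a)$, the poles in the fourth quadrant solve

$$p_r=\frac{\pi r}a+\frac1{2ia}\ln\Big(1-\frac{ip_r}\eta\Big),\qquad r=1,2,\dots$$

A double root would be purely imaginary. These poles are therefore simple and analytic in $\eta>0$.

Expand the equation in $1/\eta$. The leading term of $p_r^2$ is proportional to $r^2$. For $k\ge2$, the coefficient of $\eta^{-k}$ is a polynomial in $r$ of exact degree $k+1$ that is divisible by $r^2$.

If $E_I=E_{I'}$ held identically in $\eta$, the sets $I$ and $I'$ would thus have equal power sums of every order $\ge2$, and hence $I=I'$. So all the sums are distinct outside a countable set of $\eta$.

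The constant $\Lambda$ in Lemma 2 is uniform for barriers of bounded total strength. For fixed $\kappa$, and $\theta$ chosen so that no pole has $\arg p_r=-\theta$, the hypothesis of Theorem 3 therefore involves finitely many poles that vary continuously with $\alpha$. It persists for small $\alpha$.
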